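\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newcommand\bE{\boldsymbol E}
\newcommand\bH{\boldsymbol H}
\newcommand\bV{\boldsymbol V}
\newcommand\ba{\boldsymbol a}
\newcommand\bb{\boldsymbol b}
\newcommand\bj{\boldsymbol j}
\newcommand\bm{\boldsymbol m}
\newcommand\bn{\boldsymbol n}
\newcommand\bnu{\boldsymbol \nu}
\newcommand\bx{\boldsymbol x}
\newcommand\by{\boldsymbol y}
\newcommand\hbx{\hat{\boldsymbol x}}
\newcommand\cH{\mathcal H}
\newcommand\cM{\mathcal M}
\newcommand\cQ{\mathcal Q}
\newcommand\bbC{\mathbb C}
\newcommand\bbR{\mathbb R}
\newcommand\Zup{\overline{\bbC_+}}
\newcommand\In{\operatorname{in}}
\newcommand\pa{\partial}
\newcommand\sgrad{\nabla_{\Gamma}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
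\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Debye Sources and the Perfect Conductor:\\
A Short Proof of Unique Solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Epstein and Greengard
that the generalized Debye source equation, for scattering from a perfect
conductor with simply connected boundary, is of the second kind and is uniquely
solvable at every wave number in the closed upper half plane. The Fredholm
property comes from multiplying three scalar symbols. The absence of spurious
resonances comes from Poynting's theorem, which bounds the Debye current by the
tangential components of the exterior field, with constant one. The same lemmas
give a brief proof of Kress' theorem on outgoing fields with vanishing normal
components.
\end{abstract}

\section*{Introduction}

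After scaling, a time harmonic electromagnetic field with wave number $k$
satisfies
\begin{equation}\label{maxwell}
\nabla\times\bE=ik\bH,\qquad \nabla\times\bH=-ik\bE,\qquad
\nabla\cdot\bE=\nabla\cdot\bH=0.
\end{equation}
Suppose that an incoming field $(\bE^{\In},\bH^{\In})$ strikes a perfect
conductor with boundary $\Gamma$ and unit normal $\bn.$ The scattered field is
the outgoing solution of~\eqref{maxwell}, in the exterior region, for which
\begin{equation}\label{pec}
\bn\times(\bE+\bE^{\In})=0,\qquad \bn\cdot(\bH+\bH^{\In})=0
\quad\text{ on }\Gamma.
\end{equation}

The classical integral equations for this problem~\cite{Maue} fail at a
discrete set of real wave numbers, and lose accuracy as $k\to0.$ Mautz and
Harrington~\cite{MH} removed the first defect by pairing an electric current
$\bj$ with a magnetic current proportional to $\bn\times\bj,$ in the spirit of
the combined potential of Brakhage and Werner~\cite{BW}. Epstein and
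Greengard~\cite{EG} removed both, by building these currents from two scalar
densities $(r,q),$ the \emph{generalized Debye sources}. Their principal result
says that, when $\Gamma$ is simply connected, the resulting second kind operator
$\cQ^+(k)$ is invertible whenever $\Im k\geq0,$ and that it solves the
scattering problem. (This is Theorem~7, with Proposition~1, in the arXiv version
of~\cite{EG}.) The method was extended, with O'Neil,
in~\cite{EGO1,EGO2,EGO3}.

The proof in~\cite{EG} starts from formul{\ae} for the boundary values in terms
of six integral operators. It obtains the second kind property by writing the
surface Laplacian in terms of mean curvature and normal derivatives, and then
applying a Calder\'on relation; O'Neil~\cite{ON} gives a detailed computation of
this type. The static operator is inverted by the classical solvability theory
of the Laplace integral equations. Injectivity for $k\neq0$ rests on the
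exterior uniqueness theorem and on a non-self adjoint interior eigenvalue
problem, whose eigenvalues are located by solving a quadratic equation and
treating its degenerate cases.

We keep the classical outline of that proof: the operator has index zero, and a
null vector is shown to vanish by looking first outside the conductor and then
inside. What we simplify is the work within the outline, by means of two
observations. First, the currents have order $-1$ in $(r,q),$ so the operators
acting on them never need to be computed. The one leading term that is not
evident has the symbol
\[
\frac{1}{2|\xi|}\cdot(-|\xi|^2)\cdot\frac{1}{2|\xi|}=-\frac14 .
\]
Second, the tangential part of $\bE$ and the field $\bH\times\bn$ have the
\emph{same} jump across $\Gamma,$ namely $-\bj.$ Since the interior cannot emit
energy, completing a square gives
\[
\|\bj\|^2\leq\|\bn\times\bE\|^2+\|\bn\times\bH\|^2
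\qquad\text{whenever }\Im k\geq0,
\]
where the norms are those of $L^2(\Gamma)$ and the fields are evaluated from
outside. This inequality replaces the eigenvalue analysis.

As a result, we need no Calder\'on relation, no curvature, and no solvability
theorem for the Laplace or Maxwell boundary value problems. The only results
quoted from scattering theory are the basic properties of the \emph{scalar}
single layer and Rellich's lemma. Energy balance is, of course, the traditional
tool for uniqueness: it underlies~\cite{MH} and~\cite[Section~7]{EG}, and is
applied to Debye currents, with the two sides of $\Gamma$ exchanged,
in~\cite[Section~3]{EGO2}. We have not seen the inequality itself stated in
these works.

The main result is Theorem~\ref{main}. Section~\ref{sec:genus}, on surfaces of
positive genus, is a supplement and is not used in its proof.

\section{Geometric and Analytic Preliminaries}

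Let $D\subset\bbR^3$ be a bounded open set with smooth boundary $\Gamma,$ and
suppose that $\Omega=\bbR^3\setminus\overline D$ is connected. The components
$D_1,\dots,D_N$ of $D$ then have connected boundaries
$\Gamma_1,\dots,\Gamma_N.$ We call $\Gamma$ simply connected if each $\Gamma_l$
is. The normal $\bn$ points into $\Omega.$ The subscripts $+$ and $-$ denote
limits from $\Omega$ and $D,$ and $\bV_t=-\bn\times(\bn\times\bV)$ is the
tangential part of $\bV.$ We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$
for the Hermitian product and norm of $L^2(\Gamma),$ and set
$\Zup=\{k\in\bbC:\Im k\geq0\}.$

Let $W^s$ be the $L^2$-Sobolev space of order $s\in\bbR$ on $\Gamma.$
\emph{Mean zero} always means mean zero on each $\Gamma_l;$ this condition
defines a closed subspace $W^s_*\subset W^s$ of codimension $N.$ An
\emph{operator of order} $\mu$ is a classical pseudodifferential operator on
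$\Gamma,$ or a matrix of them, of order at most $\mu.$ We use the standard
calculus~\cite[Chapter~7]{Taylor}: such an operator maps $W^s$ to $W^{s-\mu},$
orders add and principal symbols multiply, and an elliptic operator is Fredholm
and has only smooth solutions for smooth data. In particular the inverse $R_0$
of $\Delta_\Gamma=\sgrad\cdot\sgrad$ on functions of mean zero, extended by zero
on locally constant functions, has order $-2.$

The single layer potential is
\[
S_k\sigma(\bx)=\int_\Gamma\frac{e^{ik|\bx-\by|}}{4\pi|\bx-\by|}\,
\sigma(\by)\,dA(\by),
\]
and $G_k\sigma$ is its restriction to $\Gamma.$ We quote three textbook facts;
see \cite[Chapters~2 and~3]{CK} and
\cite[Chapter~7, \S11 and Chapter~9, \S7]{Taylor}.
\begin{enumerate}
\item[(A)] For smooth $\sigma,$ the function $S_k\sigma$ is continuous on
$\bbR^3,$ is smooth up to $\Gamma$ from either side, and solves
$\Delta u+k^2u=0$ off $\Gamma.$ There is an operator $K_k$ of order $-1$ such
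that
\begin{equation}\label{grad}
(\nabla S_k\sigma)_\pm=\sgrad G_k\sigma
+\left(\mp\tfrac12\sigma+K_k\sigma\right)\bn.
\end{equation}
\item[(B)] $G_k$ has order $-1.$ Its principal symbol is $1/(2|\xi|),$ the
Fourier transform of $1/(4\pi|z|)$ in the plane. As maps $W^s\to W^{s+1},$ both
$G_k$ and $K_k$ are analytic in $k\in\bbC.$
\item[(C)] (Rellich's lemma.) Let $k\neq0$ be real, and let $\Delta u+k^2u=0$ in
$\Omega.$ If $\int_{|\bx|=\rho}|u|^2dA\to0$ as $\rho\to\infty,$ then $u$
vanishes near infinity and hence, being real analytic, in all of $\Omega.$
\end{enumerate}

\begin{lemma}\label{G0}
$G_0:W^{s-1}\to W^s$ is an isomorphism.
\end{lemma}

\begin{proof}
As $G_0$ is elliptic and formally self adjoint, it has index zero and smooth
null vectors. If $G_0\sigma=0,$ then $S_0\sigma\equiv0$ by the maximum
principle, and the jump in~\eqref{grad} gives $\sigma=0.$
\end{proof}

\section{Uniqueness in the Exterior Region}

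\begin{definition}
A solution of~\eqref{maxwell} in $\Omega,$ smooth up to $\Gamma,$ is
\emph{outgoing} if, for $k\neq0,$ it satisfies the Silver--M\"uller condition
\[
\bH\times\hbx-\bE=o(|\bx|^{-1})\quad\text{ as }|\bx|\to\infty,
\qquad \hbx=\bx/|\bx|.
\]
For $k=0$ we require instead that $\bE$ and $\bH$ tend to zero at infinity, and
that $\bn\cdot\bE$ have mean zero.
\end{definition}

The last condition says that each conductor is uncharged. It follows from
Stokes' theorem when $k\neq0,$ and the static problem is not uniquely solvable
without it.

For any solution of~\eqref{maxwell} we have
$\nabla\cdot(\overline{\bE}\times\bH)=ik|\bE|^2-i\bar k|\bH|^2.$ Integrating the
real part over a smooth bounded region $U,$ with outer normal $\bnu,$ gives
Poynting's theorem:
\begin{equation}\label{poynting}
\Re\int_{\pa U}(\bH\times\bnu)\cdot\overline{\bE}\,dA
=-\Im k\int_U\left(|\bE|^2+|\bH|^2\right)dV.
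\end{equation}
The next lemma is classical (compare~\cite[Chapter~4]{CK}), and we include its
proof for completeness.

\begin{lemma}\label{exterior}
Let $k\in\Zup.$ An outgoing solution vanishes identically if either
\begin{enumerate}
\item[(a)] $k\neq0$ and $\Re\langle\bH\times\bn,\bE_t\rangle=0;$ or
\item[(b)] $k=0,$ $\Gamma$ is simply connected, $\bE_t=0$ and $\bn\cdot\bH=0.$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply~\eqref{poynting} to $U=\Omega\cap\{|\bx|<\rho\}.$ There is no
contribution from $\Gamma,$ so
\begin{multline*}
\int_{|\bx|=\rho}|\bH\times\hbx-\bE|^2dA\\
=\int_{|\bx|=\rho}\left(|\bH\times\hbx|^2+|\bE|^2\right)dA
+2\Im k\int_U\left(|\bE|^2+|\bH|^2\right)dV.
\end{multline*}
The left side tends to zero as $\rho\to\infty,$ and hence so does each term on
the right. If $\Im k>0,$ we are done. If $k$ is real, then (C) applies to the
components of $\bE,$ and $ik\bH=\nabla\times\bE=0.$

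(b) By the Mayer--Vietoris sequence, $H^1(\Omega;\bbC)$ embeds in
$H^1(\Gamma;\bbC)=0.$ Thus each of $\bE,\bH$ is the gradient of a harmonic
function $u.$ Expanding in spherical harmonics and subtracting a constant, we
have $u=O(|\bx|^{-1})$ and $\nabla u=O(|\bx|^{-2}),$ so
$\int_\Omega|\nabla u|^2dV=-\langle\pa_nu,u\rangle.$ For $\bH$ this is zero
because $\pa_nu=0.$ For $\bE$ it is zero because $u$ is constant on each
$\Gamma_l$ and $\pa_nu$ has mean zero.
\end{proof}

\section{Jump Relations and a Bound for the Current}\label{sec:jump}

Let $r$ and $q$ be smooth functions of mean zero on $\Gamma.$
Following~\cite{EG}, define the currents
\begin{equation}\label{currents}
\bj=ik\left(\sgrad R_0r-\bn\times\sgrad R_0q\right),\qquad \bm=\bn\times\bj,
\end{equation}
and, off $\Gamma,$ the fields
\begin{equation}\label{fields}
\begin{split}
\bE&=ikS_k\bj-\nabla S_kr-\nabla\times S_k\bm,\\
\bH&=ikS_k\bm-\nabla S_kq+\nabla\times S_k\bj.
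\end{split}
\end{equation}
Since $\bn\times\sgrad u$ is divergence free for every $u,$ we have
\begin{equation}\label{continuity}
\sgrad\cdot\bj=ikr,\qquad\sgrad\cdot\bm=ikq.
\end{equation}
In this section the only properties of the smooth tangential fields $\bj,\bm$
that we use are~\eqref{continuity} and $\bm=\bn\times\bj.$

\begin{lemma}\label{jump}
For $k\in\Zup,$ the fields~\eqref{fields} solve~\eqref{maxwell} off $\Gamma$ and
are outgoing in $\Omega.$ The functions $\bn\cdot\bE_+$ and $\bn\cdot\bH_+$ have
mean zero, and
\begin{equation}\label{samejump}
\bE_{-t}=\bE_{+t}+\bj,\qquad \bH_-\times\bn=\bH_+\times\bn+\bj.
\end{equation}
\end{lemma}

\begin{proof}
Integrating by parts on $\Gamma$ and using~\eqref{continuity} gives
$\nabla\cdot S_k\bj=ikS_kr$ and $\nabla\cdot S_k\bm=ikS_kq.$ All four equations
in~\eqref{maxwell} now follow by substitution, since $\Delta=-k^2$ and
$\nabla\times\nabla\times=\nabla\nabla\cdot{}+k^2$ on single layers.

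By~\eqref{grad}, $\nabla S_k\sigma$ jumps by $-\sigma\bn$ from the $-$ side to
the $+$ side, and so $\nabla\times S_k\bj$ jumps by $-\bn\times\bj.$ As
$\bn\times\bm=-\bj,$ we obtain
\[
\bE_+-\bE_-=r\bn-\bj,\qquad \bH_+-\bH_-=q\bn-\bn\times\bj,
\]
which implies~\eqref{samejump}. The divergence theorem in each $D_l$ shows that
$\bn\cdot\bE_-$ and $\bn\cdot\bH_-$ have mean zero. Adding $r$ and $q$ gives the
same for the exterior limits.

Finally, the kernel of $S_k$ and its first derivatives are $O(|\bx|^{-1})$ and
satisfy $\nabla w=ik\hbx w+O(|\bx|^{-2}).$ Hence the fields decay, and
$-ik\bE=\nabla\times\bH=ik\hbx\times\bH+O(|\bx|^{-2}).$ For $k\neq0$ this gives
the Silver--M\"uller condition.
\end{proof}

\begin{lemma}\label{bound}
For $k\in\Zup,$
\begin{equation}\label{key}
\|\bj\|^2\leq\|\bE_{+t}\|^2+\|\bH_{+t}\|^2.
\end{equation}
If the fields~\eqref{fields} vanish in $\Omega,$ then $\bj=0$ and $r=q=0.$
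\end{lemma}

\begin{proof}
Put $\ba=\bE_{+t}$ and $\bb=\bH_+\times\bn.$ By~\eqref{samejump}, Poynting's
theorem in $D$ says that
\[
0\geq\Re\langle\bb+\bj,\ba+\bj\rangle
=\left\|\bj+\tfrac12(\ba+\bb)\right\|^2-\left\|\tfrac12(\ba-\bb)\right\|^2.
\]
Therefore
$\|\bj\|\leq\frac12\|\ba+\bb\|+\frac12\|\ba-\bb\|
\leq(\|\ba\|^2+\|\bb\|^2)^{1/2},$ which is~\eqref{key}.

If the fields vanish in $\Omega,$ then $\bj=\bm=0.$ When $k\neq0,$
\eqref{continuity} gives $r=q=0.$ When $k=0,$ the potentials $S_0r$ and $S_0q$
are constant in $\Omega,$ hence zero there, and Lemma~\ref{G0} gives $r=q=0.$
\end{proof}

\section{The Perfect Conductor}

\subsection{The hybrid operator}

\begin{definition}
With $(\bE,\bH)$ given by~\eqref{currents} and~\eqref{fields}, the hybrid
operator of~\cite{EG} is
\[
\cQ^+(k)(r,q)=\left(-G_0\sgrad\cdot\bE_{+t},\ \bn\cdot\bH_+\right).
\]
We consider it between the spaces
\[
\cM_0^s=W^s_*\times W^s_*,\qquad \cM_1^s=G_0(W^{s-1}_*)\times W^s_*.
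\]
\end{definition}

By Lemma~\ref{G0}, both spaces are closed and of codimension $2N$ in
$W^s\times W^s.$ Moreover, $\cM_1^0$ is the $L^2$-closure of
$\{(G_0r,q):(r,q)\in\cM_0^0\}.$ So for $s=0$ these are the spaces called
$\cM_{\Gamma,0}$ and $\cM_{\Gamma,1}$ in~\cite{EG}.

\begin{lemma}\label{fredholm}
For all $k\in\bbC,$
\begin{equation}\label{secondkind}
\cQ^+(k)=\begin{pmatrix}-\frac14&0\\0&\frac12\end{pmatrix}
+\text{an operator of order }-1,
\end{equation}
and $\cQ^+(k)$ is analytic in $k.$ For $k\in\Zup$ it is a Fredholm map of index
zero from $\cM_0^s$ to $\cM_1^s.$
\end{lemma}

\begin{proof}
The formul{\ae} defining $\cQ^+(k)$ make sense without the mean zero condition,
and are analytic in $k$ by (B). The currents have order $-1$ in $(r,q),$ while
the boundary values of a single layer and of its first derivatives have order
$0$ in the density. Thus, modulo operators of order $-1,$ only the gradient
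terms in~\eqref{fields} remain, and~\eqref{grad} gives
\begin{equation}\label{leading}
\bE_{+t}\equiv-\sgrad G_kr,\qquad \bn\cdot\bE_+\equiv\tfrac12r,\qquad
\bn\cdot\bH_+\equiv\tfrac12q.
\end{equation}
As $G_0\sgrad\cdot{}$ has order $0,$ the first row of $\cQ^+(k)$ is congruent to
$G_0\Delta_\Gamma G_kr.$ By (B), the principal symbol of this operator is
$-|\xi|^2/(2|\xi|)^2=-\frac14.$ This proves~\eqref{secondkind}, and so
$\cQ^+(k)$ has index zero on $W^s\times W^s.$

A surface divergence has mean zero, so Lemma~\ref{jump} and the density of
smooth sources show that $\cQ^+(k)\cM_0^s\subset\cM_1^s.$ Restricting the domain
to $\cM_0^s$ lowers the index by $2N,$ and restricting the target to $\cM_1^s$
raises it by $2N.$
\end{proof}

\subsection{Unique solvability}

\begin{theorem}[Epstein--Greengard]\label{main}
Let $\Gamma$ be simply connected and let $k\in\Zup.$
\begin{enumerate}
\item[(i)] For every $s,$ the second kind operator
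$\cQ^+(k):\cM_0^s\to\cM_1^s$ is an isomorphism. Its inverse is analytic in $k,$
and so is uniformly bounded on compact subsets of $\Zup,$ including those that
contain $0.$
\item[(ii)] Let $(\bE^{\In},\bH^{\In})$ solve~\eqref{maxwell} near $\Gamma,$
with $\bn\cdot\bH^{\In}$ of mean zero. (This is automatic if $k\neq0,$ or if the
incoming field is a solution throughout $D.$) Then the solution of
\begin{equation}\label{system}
\cQ^+(k)(r,q)=\left(G_0\sgrad\cdot\bE^{\In}_t,\ -\bn\cdot\bH^{\In}\right)
\end{equation}
is smooth, and the field~\eqref{fields} that it defines is the unique outgoing
solution satisfying~\eqref{pec}.
\end{enumerate}
\end{theorem}

\begin{proof}
Any solution $(\bE,\bH)$ of~\eqref{maxwell} that is smooth up to $\Gamma$ has
the property
\begin{equation}\label{closed}
G_0\sgrad\cdot\bE_t=0\ \text{ and }\ \bn\cdot\bH=0
\quad\Longrightarrow\quad\bE_t=0.
\end{equation}
Indeed, the surface curl of $\bE_t$ is $\bn\cdot\nabla\times\bE=ik\,\bn\cdot\bH=0.$
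As $\Gamma$ is simply connected, $\bE_t=\sgrad u$ for some $u.$ By
Lemma~\ref{G0}, $\Delta_\Gamma u=0,$ and so
$\|\bE_t\|^2=-\langle\Delta_\Gamma u,u\rangle=0.$

Suppose that $(r,q)\in\cM_0^s$ and $\cQ^+(k)(r,q)=0.$ By~\eqref{secondkind} the
sources are smooth. Their field has $\bn\cdot\bH_+=0$ and, by~\eqref{closed},
$\bE_{+t}=0.$ It vanishes in $\Omega$ by Lemma~\ref{exterior}, so $r=q=0$ by
Lemma~\ref{bound}. Lemma~\ref{fredholm} now shows that $\cQ^+(k)$ is an
isomorphism. Inversion preserves analyticity, which proves (i).

The right side of~\eqref{system} lies in $\cM_1^s$ for every $s,$ so the
solution exists and is smooth. Equation~\eqref{system} says precisely that the
total field $(\bE+\bE^{\In},\bH+\bH^{\In})$ satisfies the hypotheses
of~\eqref{closed}. This gives~\eqref{pec}. Uniqueness follows from
Lemma~\ref{exterior}, applied to the difference of two solutions.
\end{proof}

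\begin{remark}
No formula above involves division by $k.$ Thus the fields, as well as the
sources, depend analytically on $k$ through $k=0$ when the data do. At $k=0$ the
currents vanish, and $\cQ^+(0)$ splits into the electrostatic operator
$G_0\Delta_\Gamma G_0$ and the magnetostatic operator $\frac12-K_0.$
\end{remark}

\begin{remark}
The data in~\cite{EG} are the negative of those in~\eqref{system}, and so
produce the negative of the scattered field. The entry $\frac12$
in~\eqref{secondkind} is printed there with the opposite sign. Ours is the one
dictated by~\eqref{fields}, and agrees with~\cite{EGO1,EGO3}.
\end{remark}

\section{Surfaces of Positive Genus}\label{sec:genus}

Now let $\Gamma$ have total genus $g.$ The tangential fields with zero surface
divergence and curl form a space $\cH^1(\Gamma)$ of dimension $2g;$ let $\Pi$ be
the orthogonal projection onto it. By the Hodge theorem, a smooth tangential
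field $\ba$ with zero surface curl has the form $\sgrad u+\Pi\ba.$ As
in~\cite{EG}, we add a term $\bj_H\in\cH^1(\Gamma)$ to the current $\bj$
in~\eqref{currents}, keeping $\bm=\bn\times\bj.$ This
preserves~\eqref{continuity}, so Section~\ref{sec:jump} applies unchanged.

Part (i) below is a variant of the augmented systems of~\cite{EGO1,EGO3}. Part
(ii) is due to Kress~\cite{Kress}. It is reproved in~\cite{EG}, where the
authors also suggest that it should be explained by a Fredholm index.

\begin{theorem}
Let $k\in\Zup\setminus\{0\}.$
\begin{enumerate}
\item[(i)] The map
$(r,q,\bj_H)\mapsto(-G_0\sgrad\cdot\bE_{+t},\,\bn\cdot\bH_+,\,\Pi\bE_{+t})$ is
an isomorphism from $\cM_0^s\oplus\cH^1(\Gamma)$ to
$\cM_1^s\oplus\cH^1(\Gamma).$
\item[(ii)] The outgoing solutions with $\bn\cdot\bE=\bn\cdot\bH=0$ on $\Gamma$
form a space of dimension $2g.$
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The map differs from $\cQ^+(k)\oplus I$ by an operator of finite rank with
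smooth range, so it has index zero and smooth null vectors. For a null vector,
$\bE_{+t}$ has zero divergence and curl, and $\Pi\bE_{+t}=0;$ hence
$\bE_{+t}=0.$ Lemmas~\ref{exterior} and~\ref{bound} give $r=q=0$ and
$\bj_H=\bj=0.$

(ii) By~\eqref{leading} and Lemma~\ref{jump}, the map
$(r,q,\bj_H)\mapsto(\bn\cdot\bE_+,\bn\cdot\bH_+),$ from
$\cM_0^s\oplus\cH^1(\Gamma)$ to $\cM_0^s,$ has index $2g$ and smooth null
vectors. Distinct null vectors define distinct fields, by Lemma~\ref{bound}, so
the dimension is at least $2g.$ For the upper bound we show that
$(\bE,\bH)\mapsto\Pi\bE_t$ is injective on the space in question. As
$\bn\cdot\bH=0,$ the surface curl of $\bE_t$ vanishes. If $\Pi\bE_t=0,$ then
$\bE_t=\sgrad u$ and
\[
\langle\bH\times\bn,\bE_t\rangle=-\langle\bn\cdot\nabla\times\bH,u\rangle
=ik\langle\bn\cdot\bE,u\rangle=0.
\]
The field is therefore zero, by Lemma~\ref{exterior}.
\end{proof}

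\section{Conclusions}

We have derived the unique solvability of the Debye source equation, on the
whole closed upper half plane and for any number of conductors, from scalar
potential theory and Poynting's theorem. The relation $\bm=\bn\times\bj$
produces the equal jumps in~\eqref{samejump}, and these exclude interior
resonances. The constant in~\eqref{key} depends neither on $k$ nor on $\Gamma,$
so a large Debye current can never generate an exterior field with small
tangential components. We have not addressed the limit $k\to0$ in positive
genus, which is treated in~\cite{EGO1}.

\end{document}
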